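# The Local Anomaly of an Elliptic Complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rabinovich showed that, in the Batalin–Vilkovisky formalism, the obstruction to quantizing the axial symmetry of a massless free fermion is the index of the Dirac operator. We determine the local obstruction class for every elliptic complex on a closed $n$-manifold and every compact Lie group of its symmetries, which may move the points of the manifold. It is the transgression of the degree $n+2$ part of the equivariant Atiyah–Singer class. For internal symmetries of an elliptic operator no compactness is needed. The resulting formula involves every component of the index class, and it corrects the non-abelian version of Rabinovich's theorem. For arbitrary symmetries we give a finite trace formula, and we show that the index class no longer determines the anomaly.

## 1 Introduction

### 1.1 Background

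An elliptic complex $(\mathscr E,Q)$ on a closed $n$-manifold $M$ defines a free field theory in the Batalin–Vilkovisky (BV) formalism. The massless free fermion is the case of a chiral Dirac operator $\mathscr V^+\to\mathscr V^-$. A Lie algebra $\mathfrak g$ of symmetries couples the theory to flat background gauge fields through the differential graded Lie algebra (dgla) $\mathscr L_{\mathfrak g}=\mathfrak g\otimes\Omega^\bullet_M$.

Costello and Gwilliam [C, CG] attach to this coupling a local cocycle $\mathfrak{Obstr}$. Its class vanishes exactly when a local counterterm removes the anomaly. The group containing this class is known:
$$\Phi:\ \mathcal H(\mathfrak g):=\bigoplus_{q=0}^n H^{q+1}(\mathfrak g)\otimes H^{n-q}_{tw}(M)\ \xrightarrow{\ \cong\ }\ H^1_{loc}(\mathscr L_{\mathfrak g}).$$

The Main Theorem of Rabinovich [R] computes the class for a Dirac operator and $\mathfrak g=\mathbb R$. Only the summand $q=0$ is then present, and the answer is the index. Theorem 7.7 of [R] asserts that the summands $q>0$ also vanish for non-abelian internal symmetries. We will see that they do not.

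The index theorem of [G, CG] and the later paper [R2] relate BV quantization to the determinant line. That is global information, and it can miss the local class entirely (Example 6.2). Local classes have been computed for holomorphic theories by Gwilliam and Williams [GW, W].

For Dirac operators, the principle that anomalies descend from an index density in degree $n+2$ is classical [AG, AS2]. Bismut and Freed [BF] proved the underlying curvature formula, Ferreiro Pérez [F] interpreted it in local equivariant cohomology, and Perrot [P] treated gauge anomalies of spectral triples. I know of no earlier computation of the local class for general elliptic complexes.

Several ideas below are borrowed:

- Extracting homology classes from a parametrix supported near the diagonal is due to Connes and Moscovici [CM].
- Viewing renormalization as extension across the diagonal is due to Epstein and Glaser [EG].
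- The reduction to signature operators follows Atiyah, Bott and Patodi [ABP].
- Section 5.3 adapts the curvature argument of [BF, F] to the BV cocycle.

### 1.2 Presentation of Main Results

The first result has no hypothesis on the symmetry. It replaces renormalized wheel diagrams by finitely many traces of smoothing operators.

**Proposition** (cf. Theorem 5.3). *For every local action of $\mathscr L_{\mathfrak g}$ on an elliptic complex, $\Phi^{-1}[\mathfrak{Obstr}]$ is Poincaré dual to the explicit Čech cycle $\operatorname{Str}_+\log(1+\Pi\theta)$ of Definition 4.2. In particular, it depends only on the action $\theta$ of the constants $\mathfrak g\subset\mathscr L_{\mathfrak g}$.*

Suppose that a compact Lie group $G$ acts on $M$ and on $(\mathscr E,Q)$. Write $\mathcal I_G(Q)\in\prod_jH^j_{G,tw}(M)$ for the equivariant Atiyah–Singer class. A homomorphism $\mathfrak g\to\operatorname{Lie}(G)\otimes\mathbb C$ gives a transgression map $\tau:H^{n+2}_{G,tw}(M)\to\mathcal H(\mathfrak g)$, defined in Section 2.

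**Main Theorem** (cf. Theorem 5.4). *For every elliptic complex of differential operators, of any orders, and every local action of $\mathscr L_{\mathfrak g}$ extending the action of $\mathfrak g$,*
$$[\mathfrak{Obstr}]=-2\pi i\ \Phi\big(\tau\,\mathcal I_G(Q)_{n+2}\big).$$

Such an extension always exists (Lemma 3.2). The theorem covers internal, gravitational and mixed anomalies. When $G=U(1)$ acts by scalars and $Q$ is a Dirac operator, it is the Main Theorem of [R].

For internal symmetries of a single operator we can remove compactness. Let $\mathcal A$ denote the universal background field, that is, the tautological element of $\mathscr L_{\mathfrak g}$.

**Corollary A.** *Let $D$ be an elliptic differential operator of positive order, and let $\mathfrak g$ act by bundle endomorphisms intertwining $D$. Let $V_j$ be the simple modules of the algebra of all such endomorphisms, and $D\cong\bigoplus_jD_j\otimes1_{V_j}$ the associated decomposition. Then*
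$$[\mathfrak{Obstr}]=\sum_j\sum_{k\ge0}\frac{k!}{(2k+1)!\,(2\pi i)^k}\left[\int_M\operatorname{tr}_{V_j}(\mathcal A^{2k+1})\wedge\mathcal I(D_j)_{n-2k}\right].$$

**Corollary B.** *For $N>n/2$, the $\mathfrak{gl}_N$ symmetry of $D\otimes1_{\mathbb C^N}$ is anomaly-free if and only if $D$ has index zero after twisting by every vector bundle on $M$.*

Compactness cannot be dropped from the Main Theorem. The Laplacian on $S^2$ with its conformal symmetry has zero index class and nonzero anomaly (Proposition 6.3).

### 1.3 Future Directions

In two cases we obtain the trace formula but no general formula in characteristic classes. These are non-compact symmetries that move points, and non-reductive internal symmetries of complexes with more than two terms. By Proposition 6.3, a formula in the first case must use more than the index class; compare [ACTY] for conformal anomalies. We do not treat open manifolds.

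### 1.4 Plan of the Paper

Section 2 recalls the index theory we use, and Section 3 defines the obstruction. Section 4 constructs the trace cycle and shows that it depends only on the symbol. Section 5 proves the Proposition and the Main Theorem. Section 6 contains the corollaries and two examples. The appendix compares our definition with the heat-kernel definition in [R].

### 1.5 Notation and Conventions

- $M$ is closed and connected, $n\ge1$, and $\mathfrak g$ is finite-dimensional. Coefficients are complex.
- The subscript $tw$ denotes twisting by the orientation bundle.
- Brackets and tensor products obey the Koszul sign rule.
- $d$ is the Chevalley–Eilenberg differential, and $d_M$ is the de Rham differential.
- We normalize $\mathfrak{Obstr}$ so that its value on the identity symmetry is the index. The cocycle in [R] is $-2$ times ours.

## 2 Parametrices, Index Classes, and Transgression

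We need pseudodifferential complexes as an intermediate step.

**Definition 2.1.** A *weighted elliptic complex* consists of a graded bundle $E$, split into summands with real weights, and a classical pseudodifferential operator $Q$ of degree $1$ with $Q^2=0$. The component of $Q$ from weight $w$ to weight $w'$ has order at most $w'-w$, and the principal symbol complex is exact off the zero section.

A *parametrix* is a pseudodifferential operator $P$ of degree $-1$ such that $K=1-[Q,P]$ is smoothing.

Elliptic complexes of differential operators are examples. To construct a parametrix, contract the symbol complex, quantize, and correct by a Neumann series. This works smoothly in families. Averaging makes $P$ invariant under a compact group of symmetries. An invariant cutoff then supports its kernel as near the diagonal as we wish.

For $x\in K_G(T^*M)$ put
$$\mathcal I_G(x)=\pi_*(\operatorname{ch}_Gx)\,\operatorname{Td}_G(TM\otimes\mathbb C).$$
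The sign of the fibre integral is fixed so that the index theorem [AS1] reads $\operatorname{ind}=\int_M\mathcal I$. We write $\mathcal I_G(Q)$ when $x$ is the symbol of $Q$. Let $\mathfrak m\subset R(G)$ be the augmentation ideal.

**Theorem 2.2** (Atiyah–Segal [ASe]). *Let $G$ be compact and connected, and let $X$ be $M$ or $T^*M$. Then $K_G(X)$ is a finitely generated $R(G)$-module. The Chern character identifies the $\mathfrak m$-adic completion of $K_G(X)\otimes\mathbb Q$ with $\prod_jH^{2j}_{G,c}(X;\mathbb Q)$.*

**Theorem 2.3** (Bismut; [BGV, Theorem 10.23]). *Consider a family of Dirac operators associated with a Clifford connection, on closed oriented fibres of even dimension $n$. Let $\mathbb A_t$ be its rescaled Bismut superconnection. As $t\to0$, the two-form part of $\operatorname{Str}e^{-\mathbb A_t^2}$ converges to $2\pi i$ times the fibre integral of the Chern–Weil form of $\mathcal I_{n+2}$.*

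We represent equivariant classes by basic forms in the Weil model $\mathcal W(\mathfrak g)\otimes\Omega_{tw}(M)$. The full Weil model has the cohomology of $M$. So a closed basic form of degree $n+2$ has a primitive $\eta$, unique up to an exact form.

Project to $C^\bullet(\mathfrak g)\otimes\Omega_{tw}(M)$. A horizontal element of this complex is determined by its component in $\Omega_{tw}(M)$, so it vanishes if its degree exceeds $n$. Thus the image of $\eta$ is closed. For the same reason, its class is unchanged when we add a basic form to $\eta$.

**Definition 2.4.** The *transgression* $\tau[d\eta]\in\mathcal H(\mathfrak g)$ is the class of the image of $\eta$.

## 3 The Free Theory of an Elliptic Complex and its Symmetries

In this section $Q$ is a differential operator. The free theory has fields $\mathscr E\oplus\mathscr E^![-1]$.

Let $\mathscr M$ be a local dgla on $M$, and let $\mathcal C$ be its complex of reduced Chevalley–Eilenberg cochains. The arity $r$ part of a cochain is a distribution on $M^r$. We call a cochain *diagonal* if each part is supported on the small diagonal. Local cochains are diagonal.

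**Definition 3.1.** A *local action* of $\mathscr M$ on $(\mathscr E,Q)$ is a cochain $B$ of total degree $1$ with values in differential operators on $E$. It is polydifferential in its inputs and satisfies
$$dB+[Q,B]+B^2=0.$$
Given a dgla map $\mathfrak g\to\mathscr M(M)$, we write $\theta=B|_{\mathfrak g}$.

The actions in [R] are examples. There, functions act by multiplication and one-forms by Clifford multiplication.

**Lemma 3.2.** *Every action of $\mathfrak g$ by differential operators commuting with $Q$ extends to a local action of $\mathscr L_{\mathfrak g}$.*

*Proof.* Let $d_1$ be the arity-preserving part of $d$. By the formal Poincaré lemma, restricting $r$-linear polydifferential maps to constants is a surjective quasi-isomorphism for $d_1$. Operator degrees are bounded, so its kernel is also acyclic for $d_1+[Q,\cdot]$.

Suppose $B$ solves the equation in arities below $r$. Choose an arity $r$ term with the required restriction. The error in arity $r$ is a cocycle in this kernel, and we correct $B$ by a primitive of it. ∎

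Fix a parametrix $P$. A product of copies of $P$ and of components of $B$ is smoothing whenever the supports of the inputs have no common point.

**Definition 3.3.** A *renormalized wheel* is a cochain $W\in\mathcal C^0$ that agrees with $\operatorname{Str}\log(1+PB)$ on all such inputs. The *obstruction* is
$$\mathfrak{Obstr}=dW+\operatorname{Str}\big(KB(1+PB)^{-1}\big).\tag{3.1}$$

The appendix explains why this includes the definition in [R].

**Lemma 3.4.** *There is a renormalized wheel for which $\mathfrak{Obstr}$ is local. For every renormalized wheel, $\mathfrak{Obstr}$ is a diagonal cocycle.*

*Proof.* Put $\nabla=d+[Q,\cdot]$ and $B_P=B(1+PB)^{-1}$. Definition 3.1 gives
$$\nabla(1+PB)=(1+PB)B-KB,\qquad \nabla B_P=-B_PKB_P.\tag{3.2}$$
The second identity gives $d\operatorname{Str}(KB_P)=-\operatorname{Str}\big((KB_P)^2\big)$. This is zero because $KB_P$ is odd.

Take $W=\operatorname{Str}^\zeta\log(1+PB)$, using a zeta-regularized supertrace. By the first identity, $\mathfrak{Obstr}$ is $\operatorname{Str}^\zeta B$ plus regularized supertraces of commutators. The former is local because $B$ takes values in differential operators. The latter are Wodzicki residues (see [CDP]), hence local.

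Any other renormalized wheel differs from this one by a diagonal cochain. ∎

## 4 A Few Lemmas on Localized Traces

Fix a good cover $U_1,\dots,U_m$ of $M$ and a subordinate partition of unity $\chi_i$. Let $\Lambda$ be the exterior algebra on generators $\psi_i$ of degree $-1$, and put
$$\partial=\sum_i\frac{\partial}{\partial\psi_i},\qquad \chi=\sum_i\psi_i\chi_i,\qquad \nabla=d+\partial+[Q,\cdot].$$
Then $\partial\chi=1$. Write $U_I=\bigcap_{i\in I}U_i$. The monomials $\psi_I$ with $I\neq\emptyset$ and $U_I\neq\emptyset$ span a subcomplex $\mathcal N\subset\Lambda/\mathbb C$. It is the chain complex of the nerve of the cover.

Our invariants lie in $H^0(C^\bullet_{red}(\mathfrak g)\otimes\mathcal N)$. Cochains of arity greater than $m+1$ do not affect this group, and we discard them.

**Lemma 4.1.** *Let $\Pi_0,\Pi_1$ be $\Lambda$-valued operators of total degree $-1$. Suppose that $\Pi_1-\Pi_0$ and $K_j=1-\nabla\Pi_j$ are smoothing. Then*
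$$(d+\partial)\operatorname{Str}\big(\log(1+\Pi_1B)-\log(1+\Pi_0B)\big)=\operatorname{Str}(K_0B_{\Pi_0})-\operatorname{Str}(K_1B_{\Pi_1}).$$

*Proof.* Interpolate linearly, and write $B_s=B_{\Pi_s}$. The derivative of $\operatorname{Str}\log(1+\Pi_sB)$ is $\operatorname{Str}(\dot\Pi B_s)$, and $\dot B_s=-B_s\dot\Pi B_s$. The identities (3.2) hold for $\Pi_s$, so
$$(d+\partial)\operatorname{Str}(\dot\Pi B_s)=-\operatorname{Str}(\dot KB_s)+\operatorname{Str}(\dot\Pi B_sK_sB_s)=-\tfrac d{ds}\operatorname{Str}(K_sB_s).$$
Integrate in $s$. ∎

In particular, changing $P$ by a smoothing operator does not change $\mathfrak{Obstr}$, provided $W$ is changed by the corresponding difference of logarithms. We may therefore assume that $P$ is supported near the diagonal.

Call $T=\sum\psi_IT_I$ *controlled* if the kernel of $T_I$ is supported on pairs of points within $\epsilon$ of each other and of $\operatorname{supp}\chi_i$, for every $i\in I$. Under products, the values of $\epsilon$ add. All products below have a number of factors bounded in terms of $m$. We take $\epsilon$ small enough that, for each such product, the kernel of $T_I$ is supported in $U_I\times U_I$.

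Consider the algebra of controlled pseudodifferential operators $T$ for which $T_I$ is smoothing whenever $I\ne\emptyset$. On it, put
$$\operatorname{Str}_+T=\sum_{I\neq\emptyset}\psi_I\operatorname{Str}T_I.$$
This is a graded trace with values in $\mathcal N$, and $\operatorname{Str}_+\nabla=(d+\partial)\operatorname{Str}_+$.

From now on in this section, $Q$ may be any controlled pseudodifferential complex with a parametrix. The element $\theta\in C^\bullet_{red}(\mathfrak g)\otimes\operatorname{Diff}(E)$ has degree $1$ and satisfies $\nabla\theta+\theta^2=0$.

**Definition 4.2.** A *contraction* is an element $\Pi$ of this algebra, of degree $-1$, with $\nabla\Pi=1$. We put
$$\operatorname{An}(Q,\theta)=\operatorname{Str}_+\log(1+\Pi\theta).$$

Every controlled parametrix gives a contraction
$$\Pi=P+\chi\,(1+[Q,\chi])^{-1}K.\tag{4.1}$$
Indeed, $\nabla\chi=1+[Q,\chi]$ is closed, and it is invertible because the $\psi_i$ are nilpotent. The series defining $\operatorname{An}$ is finite, since each term has as many ghosts as factors $\psi_i$.

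**Lemma 4.3.** *$\operatorname{An}$ is a cocycle, and its class is independent of $\Pi$.*

*Proof.* By (3.2) with $K=0$, we have $(d+\partial)\operatorname{An}=\operatorname{Str}_+\theta=0$ and $\nabla\theta_\Pi=0$.

Along a linear path of contractions, $\nabla\dot\Pi=0$, so $\dot\Pi=\nabla(\Pi\dot\Pi)$. Thus the derivative of $\operatorname{An}$ is
$$\operatorname{Str}_+(\dot\Pi\theta_\Pi)=(d+\partial)\operatorname{Str}_+(\Pi\dot\Pi\theta_\Pi).\qquad∎$$

We also write $\operatorname{An}$ for its class. It is additive under direct sums. It vanishes when $Q$ has a controlled parametrix with $K=0$.

**Lemma 4.4.** *Let $\theta$ come from an action of $\mathfrak g$ by operators of degree $0$. Let $Q_s$ be a smooth family of controlled $\mathfrak g$-invariant complexes, with a smooth family of controlled $\mathfrak g$-invariant parametrices. Then $\operatorname{An}(Q_s,\theta)$ is constant.*

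*Proof.* Use (4.1), and write $\equiv$ for equality modulo coboundaries. Differentiating $\nabla\Pi=1$ shows that $\dot\Pi+\Pi\dot Q\Pi$ is closed, hence exact. Put
$$\nabla_\theta=\nabla+[\theta,\cdot],\qquad \Pi^\theta=(1+\Pi\theta)^{-1}\Pi.$$
Then $\nabla_\theta\Pi^\theta=1$ and $\Pi\theta_\Pi\Pi=\Pi-\Pi^\theta$. Therefore
$$\tfrac d{ds}\operatorname{An}\equiv-\operatorname{Str}_+(\Pi\dot Q\Pi\theta_\Pi)=\operatorname{Str}_+\big(\dot Q(\Pi-\Pi^\theta)\big)=-\operatorname{Str}_+(\dot Q\Pi^\theta).$$
Here $\operatorname{Str}_+(\dot Q\Pi)=0$ because it has degree $0$ and contains no ghosts.

Invariance of $P$ gives $\dot Q=\nabla_\theta(P\dot Q)+K\dot Q$. For the first summand,
$$\operatorname{Str}_+\big(\nabla_\theta(P\dot Q)\,\Pi^\theta\big)\equiv-\operatorname{Str}_+(P\dot Q)=0.$$

For the second, put $h=\chi(1+[Q+\theta,\chi])^{-1}$. Then $\nabla_\theta h=1$, so $\Pi^\theta-h=\nabla_\theta(h\Pi^\theta)$. The operator $K\dot Q$ is smoothing and $\nabla_\theta$-closed, so
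$$\operatorname{Str}_+(K\dot Q\Pi^\theta)\equiv\operatorname{Str}_+(K\dot Qh).$$
Every term of $K\dot Qh$ strictly raises the degree in $E$. Its supertrace is therefore zero. ∎

**Proposition 4.5.** *Let $G$ be compact and connected, with complexified Lie algebra $\mathfrak g$. There is a homomorphism*
$$\operatorname{An}:K_G(T^*M)\to H^0(C^\bullet_{red}(\mathfrak g)\otimes\mathcal N)$$
*that sends the symbol of each invariant elliptic complex $Q$ to $\operatorname{An}(Q,\theta)$. It vanishes on $\mathfrak m^{m+1}K_G(T^*M)$.*

*Proof.* The group $K_G(T^*M)$ consists of invariant elliptic symbols of order zero, modulo homotopy and addition of bundle isomorphisms [AS1]. Quantize these by invariant controlled operators. Lemma 4.4 shows that $\operatorname{An}$ is a well-defined homomorphism.

We next reduce a weighted elliptic complex to this case. Pad it with zeros so that its lowest degree is even, and let $N$ be its top degree. If it has more than two terms, choose an invariant controlled parametrix $P$. Replace the last three terms by
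$$\mathscr E^{N-2}\oplus\mathscr E^N\xrightarrow{\ \left(\begin{smallmatrix}Q&aP\\0&bQP\end{smallmatrix}\right)\ }\mathscr E^{N-1}\oplus\mathscr E^N\xrightarrow{\ (bQ,\ -a)\ }\mathscr E^N.$$
This is a complex for all $a,b$, and it is elliptic for $(a,b)\neq(0,0)$.

At $(0,1)$ it is the original complex plus the operator $QP=1-K$ on $\mathscr E^N$, which deforms linearly to the identity. At $(1,0)$ it is a shorter complex plus the operator $-1$. Hence shortening preserves both $\operatorname{An}$ and the symbol class.

We arrive at a single weighted elliptic operator $F$. Choose an invariant positive elliptic operator $Z$ of order one on each summand, and let $w$ be the weight operator. The family $Z^{sw}FZ^{-sw}$, cut off near the diagonal, joins $F$ to an operator of order zero with the same symbol class. Lemma 4.4 applies again.

Finally, tensor with a representation $V$, and use the contraction $\Pi\otimes1$. The resulting cycle depends linearly on the traces $\operatorname{tr}_V(\gamma_1\cdots\gamma_j)$ with $\gamma_i\in\mathfrak g$ and $j\le m$. These are derivatives of the character at the identity, and they vanish on $\mathfrak m^{m+1}$. ∎

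## 5 The Obstruction and the Obstruction Complex

### 5.1 The Trace Formula

The tautological element $\mathcal A$ satisfies $(d+d_M)\mathcal A+\frac12[\mathcal A,\mathcal A]=0$.

**Proposition 5.1** ([R, Proposition 7.6]). *The map $\Phi(f\otimes\alpha)=\int_Mf(\mathcal A)\wedge\alpha$ induces an isomorphism $\mathcal H(\mathfrak g)\to H^1_{loc}(\mathscr L_{\mathfrak g})$.*

This statement is unaffected by the error in [R, Theorem 7.7]. Local cochains are resolved by the shifted de Rham complex of $C^\bullet_{red}(J\mathscr L_{\mathfrak g})$ [C, Chapter 5, Lemma 6.6.2]. Restriction to constant jets is a quasi-isomorphism by the formal Poincaré lemma, and $f\otimes\alpha\mapsto f(\mathcal A)\wedge\alpha$ is a section of it.

We now construct an inverse to $\Phi$ that is defined on all diagonal cocycles. Let $\mathscr M$ be any local dgla with a map $\mathfrak g\to\mathscr M(M)$.

For $I\ne\emptyset$, let $\mathcal C_I$ consist of cochains whose arity $r$ part is supported in $U_I^r$. Let $\mathcal C_\emptyset$ consist of those whose arity $r$ part is supported in $\bigcup_iU_i^r$. A symmetric partition of unity subordinate to the sets $U_i^r$ shows that
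$$\mathcal T=\bigoplus_I\psi_I\,\mathcal C_I$$
is exact for $\partial$. It is therefore acyclic for $d+\partial$.

Given a cocycle $o\in\mathcal C^1_\emptyset$, solve $(d+\partial)w=o$ in $\mathcal T$. Drop the term $I=\emptyset$ and restrict to $\mathfrak g$. This gives a class
$$\operatorname{des}(o)\in H^0(C^\bullet_{red}(\mathfrak g)\otimes\mathcal N).$$
By acyclicity, it depends only on the class of $o$ in $H^1(\mathcal C_\emptyset)$.

Put $\kappa=\chi(1+d_M\chi)^{-1}$, so that $(\partial+d_M)\kappa=1$. Up to sign, the coefficients of $\kappa$ are the Whitney forms of the cover. Hence
$$\operatorname{PD}(\alpha)=\int_M\kappa\,\alpha$$
induces the Poincaré duality isomorphism from $\mathcal H(\mathfrak g)$ to $H^0(C^\bullet_{red}(\mathfrak g)\otimes\mathcal N)$.

**Lemma 5.2.** *Let $\lambda$ be a polydifferential cochain with values in $\Omega_{tw}(M)$, of total degree $n+1$, with $(d+d_M)\lambda=0$. Then $\operatorname{des}\int_M\lambda=\operatorname{PD}[\lambda|_{\mathfrak g}]$. In particular, $\operatorname{des}\circ\Phi=\operatorname{PD}$.*

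*Proof.* Take $w=\int_M\kappa\lambda$ and apply Stokes' theorem. ∎

**Theorem 5.3.** *For every local action of $\mathscr M$, every parametrix and every renormalized wheel,*
$$\operatorname{des}(\mathfrak{Obstr})=\operatorname{An}(Q,\theta).$$
*Consequently, if $\mathscr M=\mathscr L_{\mathfrak g}$ and $\mathfrak{Obstr}$ is local, then $[\mathfrak{Obstr}]=\Phi\,\operatorname{PD}^{-1}\operatorname{An}(Q,\theta)$.*

*Proof.* We may take $P$ controlled. With $\Pi$ as in (4.1), put
$$w=W+\operatorname{Str}_+\log(1+\Pi B).$$
Off the diagonal, $W$ is given by products of controlled operators, so $W\in\mathcal C_\emptyset$. For $I\ne\emptyset$, control places the coefficient of $\psi_I$ in $\mathcal C_I$. Thus $w\in\mathcal T$.

Lemma 4.1 with $\Pi_0=P$ and $\Pi_1=\Pi$ gives $(d+\partial)w=\mathfrak{Obstr}$. Dropping $W$ and restricting to $\mathfrak g$ leaves $\operatorname{An}(Q,\theta)$. The last assertion follows from Proposition 5.1 and Lemma 5.2. ∎

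In particular, the local class is the same in all renormalization schemes that produce a local cocycle.

### 5.2 The Main Results

**Theorem 5.4.** *Let a compact Lie group $G$ act on an elliptic complex of differential operators, and let $\mathfrak g$ act through a homomorphism to $\operatorname{Lie}(G)\otimes\mathbb C$. Then*
$$\operatorname{An}(Q,\theta)=-2\pi i\ \operatorname{PD}\big(\tau\,\mathcal I_G(Q)_{n+2}\big).\tag{5.1}$$

Together with Theorem 5.3, this is the Main Theorem. Its proof uses one computation, which occupies the next subsection.

**Lemma 5.5.** *Equation (5.1) holds when $M$ is oriented and even-dimensional, $G$ is connected, and $Q$ is the signature operator twisted by an equivariant vector bundle.*

*Proof of Theorem 5.4.* By naturality, we may assume that $G$ is connected and $\mathfrak g=\operatorname{Lie}(G)\otimes\mathbb C$.

Both sides of (5.1) are homomorphisms on $K_G(T^*M)$. For large $l$, both factor through
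$$\mathsf K=(K_G(T^*M)\otimes\mathbb Q)/\mathfrak m^l.$$
For the left side this is Proposition 4.5. For the right side it holds because $\operatorname{ch}_G(\mathfrak m^l)$ lies in degrees at least $2l$.

*Suppose $n$ is odd.* Each symbol in the complex is homogeneous and polynomial, so the antipodal map of $T^*M$ preserves the symbol class. By the Thom isomorphism, that map acts by $(-1)^n=-1$ on $H_{G,c}(T^*M;\mathbb Q)$. The Chern character of the symbol is therefore zero. By Theorem 2.2 the symbol vanishes in $\mathsf K$, so both sides are zero.

*Suppose $n$ is even and $M$ is oriented.* Under the Thom isomorphism, the Chern character of the signature symbol has constant term $\pm2^{n/2}$. It is thus invertible in $\prod_jH^{2j}_G(M;\mathbb Q)$. By Theorem 2.2, twisted signature symbols span $\mathsf K$, and Lemma 5.5 applies.

*Suppose $n$ is even and $M$ is not orientable.* Lift the action, the cover and the controlled operators to the orientation double cover. Lifting preserves products and doubles traces. So the map of nerves sends each side of (5.1) on the double cover to twice the corresponding side on $M$. ∎

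### 5.3 Explicit Computation for the Signature Operator

We prove Lemma 5.5 by coupling to all metrics and connections. Theorem 5.3 permits this, since it allows any local dgla.

**The background fields.** Choose invariant metrics on $TM$ and on the twisting bundle $F$, and an invariant unitary connection on $F$. Let $\mathcal P$ be the principal $SO(n)\times U(\operatorname{rk}F)$-bundle of frames, and $T=\mathcal P\times_{SO(n)\times U(\operatorname{rk}F)}\mathbb R^n$.

Let $\mathcal X$ be the space of pairs $\phi=(e,\nabla^F)$, where $e:TM\to T$ is an oriented isomorphism and $\nabla^F$ is a unitary connection. It is open in an affine space, and our choices give a point $\phi_0$.

Each $\phi$ determines a metric on $M$, a connection $\omega_\phi$ on $\mathcal P$, and a twisted signature operator
$$D=D_\phi:\mathscr E^0\to\mathscr E^1.$$
We let it act on sections of $\Lambda^\pm T^*\otimes F\otimes\operatorname{Dens}^{1/2}$, whose $L^2$ product is independent of $\phi$. The invariant metric trivializes the half-densities equivariantly, so $D_{\phi_0}$ is the operator of the lemma.

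Let $\mathfrak a$ be the Lie algebra of invariant vector fields on $\mathcal P$. An element $\xi$ acts on $\mathscr E$ by a differential operator, also written $\xi$. It acts on $\mathcal X$ by an affine vector field $v_\xi$, with $v_\xi D=[D,\xi]$. Write $\delta$, $\iota_\xi$ and $L_\xi$ for the exterior derivative, contraction and Lie derivative on $\mathcal X$.

These data define a local dgla $\mathscr M=\mathfrak a\oplus T_{\phi_0}\mathcal X[-1]$. Its cochains are cochains of $\mathfrak a$ with values in formal functions at $\phi_0$. It acts by
$$B=c+A,\qquad A=D_\phi-D_{\phi_0},$$
where $c$ is the ghost of $\mathfrak a$. Since $\mathfrak g$ fixes $\phi_0$, we have a dgla map $\mathfrak g\to\mathscr M(M)$.

We expand forms on $\mathcal X$ at $\phi_0$. Such a form is *diagonal* if all its Taylor coefficients are.

Let $p$ be the invariant polynomial representing $-2\pi i\,\mathcal I_{n+2}$. Let $\mathbb F$ be the curvature of the tautological connection $\omega_\phi$ over $\mathcal X\times M$, and put $\Omega=\int_Mp(\mathbb F)$. We will show that two cocycles have the following property:

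> $(*)$ For the cocycle $o$, there is a diagonal one-form $\ell$ with $\delta\ell=\Omega$ and $\delta\,o(\xi)=L_\xi\ell$ for all $\xi\in\mathfrak a$.

**Step 1: the Chern–Simons cocycle.** Work in the Weil model for the action of $\mathfrak a$ on $\mathcal X\times M$. The connection $\tilde\omega=\omega_\phi-\omega_\phi(c)$ is basic. Let $\mathrm{CS}$ be the Chern–Simons form of $p$ from the fixed connection $\omega_{\phi_0}$ to $\tilde\omega$.

The form $p(F_{\phi_0})$ vanishes by dimension. So the differential of $\mathrm{CS}$ is the basic form $p(\tilde F)$.

Let $\lambda$ be the image of $\mathrm{CS}$ in $\mathcal C\otimes\Omega(M)$, under the dga map that fixes $c$ and functions of $\phi$. The image of $p(\tilde F)$ is horizontal of degree $n+2$, hence zero, as in Section 2. Thus $\lambda$ is closed. By Definition 2.4,
$$[\lambda|_{\mathfrak g}]=-2\pi i\ \tau\,\mathcal I_G(Q)_{n+2}.\tag{5.2}$$

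Put $o'=\int_M\lambda$ and $\Gamma=\int_M\mathrm{CS}$. Then $o'(\xi)=\iota_\xi\Gamma$, with the contraction taken in the Weil model. The differential of $\Gamma$ is basic, so Cartan's formula gives $\delta\,o'(\xi)=L_\xi\Gamma$.

Let $\ell'$ be the ghost-free part of $\Gamma$. It is local, and $\delta\ell'=\Omega$. Taking ghost-free parts in the last identity gives $\delta\,o'(\xi)=L_\xi\ell'$. So $o'$ satisfies $(*)$.

**Step 2: identities for parametrices.** In this step and the next, signs come from form degrees only, except in superconnections. For a family $R$ of parametrices of $D$, put
$$K^0=1-RD,\qquad K^1=1-DR,\qquad \Theta=\delta R+R\,\delta D\,R.$$
These operators are smoothing. Define
$$\varpi_R=\operatorname{Tr}(\Theta\wedge\delta D),\qquad \mu_R(\xi)=\operatorname{Tr}(\xi K^0)-\operatorname{Tr}(\xi K^1).$$
For two families $R,R'$, set $\sigma=\operatorname{Tr}((R-R')\,\delta D)$. Cyclicity of the trace gives
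$$\varpi_R-\varpi_{R'}=\delta\sigma,\qquad \mu_R(\xi)-\mu_{R'}(\xi)=-\iota_\xi\sigma.\tag{5.3}$$
In the first identity, the remaining term is the trace of the square of a smoothing one-form, which vanishes.

If $R$ is covariant, meaning $v_\xi R=[R,\xi]$, then
$$\delta\mu_R(\xi)=\iota_\xi\varpi_R.\tag{5.4}$$
To check this, substitute
$$\iota_\xi\Theta=R\xi K^1-K^0\xi R,\qquad \delta K^0=-\Theta D-R\,\delta D\,K^0,\qquad \delta K^1=-D\Theta-K^1\,\delta D\,R.$$

We use two kinds of parametrix. The first is the formal family $R=(1+PA)^{-1}P$. It has $\Theta=0$, and (3.1) becomes
$$\mathfrak{Obstr}(\xi)=v_\xi W+\mu_R(\xi).\tag{5.5}$$

The second is the covariant family
$$R_t=\int_0^tr_a\,da,\qquad r_a=D^*e^{-aDD^*}.$$
Duhamel's formula gives
$$\Theta_{R_t}=\int_0^te^{-aD^*D}\,\delta D^*\,e^{-(t-a)DD^*}da+\iint_{a,b\le t\le a+b}r_a\,\delta D\,r_b\,da\,db.$$
The double integral contributes zero to $\varpi_{R_t}$, because $\operatorname{Tr}(r_a\delta D\wedge r_b\delta D)$ is antisymmetric in $a$ and $b$. Put $\mathsf D=D+D^*$. The first term is the second-order term in Duhamel's expansion of the Chern character:
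$$\varpi_{R_t}=-\big[\operatorname{Str}e^{-(\delta+\sqrt t\,\mathsf D)^2}\big]_{[2]}.\tag{5.6}$$

Give $\mathcal X\times M$ the product horizontal distribution. Its curvature is zero, so the Bismut superconnection is $\delta+\vartheta+\sqrt t\,\mathsf D$. Here $\vartheta$ is an $\mathfrak a$-invariant one-form with values in $\mathfrak{so}(T)$, algebraic in $e$ and $\delta e$.

Inserting $\vartheta$ changes the bracket in (5.6) by $-\delta\operatorname{Str}(\vartheta e^{-t\mathsf D^2})$. It changes $\int_Mp(\mathbb F)$ by $\delta$ of the integrated Chern–Simons form from $\omega_\phi$ to $\omega_\phi+\vartheta$.

Let $\operatorname{LIM}$ denote the constant term of an asymptotic expansion as $t\to0$. Heat coefficients are local, so Theorem 2.3 gives
$$\operatorname{LIM}\varpi_{R_t}=\Omega+\delta\nu,\tag{5.7}$$
where $\nu$ is a local $\mathfrak a$-invariant one-form.

**Step 3: the obstruction satisfies $(*)$.** Put
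$$\beta=\operatorname{LIM}\operatorname{Tr}\big((R_1-R_t)\,\delta D\big),\qquad \ell=\delta W-\operatorname{Tr}\big((R-R_1)\,\delta D\big)-\beta-\nu.$$
Heat expansions can be differentiated in finite-dimensional families [BGV, Section 2.7]. So $\beta$ has Taylor coefficients, and they are distributions by the Banach–Steinhaus theorem. The form $\beta$ is invariant because $R_t$ is covariant.

We claim that $\ell$ is diagonal. Evaluate a Taylor coefficient on inputs whose supports have no common point. Then $\delta W=\operatorname{Tr}(R\,\delta D)$ by Definition 3.3, and $\nu$ vanishes.

The corresponding coefficient of $R_t\,\delta D$ is a sum of integrals over simplices of size $t$. Each integrand is a product of heat operators and differential operators, the latter having no common point of support. The heat operators are bounded in $\Psi^0_{1,0}$, so the integrands are bounded in the smoothing operators. Hence this coefficient tends to zero as $t\to0$, and $\beta=\operatorname{Tr}(R_1\delta D)$ on these inputs. The terms of $\ell$ cancel, proving the claim.

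By (5.3), (5.7) and $\varpi_R=0$,
$$\delta\ell=\varpi_{R_1}-\big(\varpi_{R_1}-\operatorname{LIM}\varpi_{R_t}\big)-\delta\nu=\Omega.$$
By Cartan's formula and (5.3)–(5.5),
$$L_\xi\ell=\delta v_\xi W+\iota_\xi\varpi_{R_1}+\delta\big(\mu_R(\xi)-\mu_{R_1}(\xi)\big)=\delta\,\mathfrak{Obstr}(\xi).$$

**Step 4: comparison.** The one-form $\ell-\ell'$ is closed and diagonal. The radial homotopy in the formal Poincaré lemma gives a diagonal function $f$ with $\ell-\ell'=\delta f$. By $(*)$, the cocycle $\mathfrak{Obstr}-o'-df$ is independent of $\phi$. It is therefore a character of $\mathfrak a$.

But $\mathfrak a$ is perfect. For $u$ compactly supported in a trivializing chart and $y$ in the structure Lie algebra,
$$2u\,\partial_i=[\partial_i,x_iu\,\partial_i]-[x_i\partial_i,u\,\partial_i],\qquad u\,y=[u\,\partial_1,x_1y].$$
The factors without compact support can be cut off away from $\operatorname{supp}u$. Hence $\mathfrak{Obstr}=o'+df$.

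Apply $\operatorname{des}$. Theorem 5.3, Lemma 5.2 and (5.2) give (5.1). This proves Lemma 5.5. ∎

## 6 Internal and Conformal Symmetries

Let $D:\mathscr E^0\to\mathscr E^1$ be elliptic of positive order. Let $\mathfrak A$ be the algebra of pairs of bundle endomorphisms $(\gamma_0,\gamma_1)$ with $D\gamma_0=\gamma_1D$.

This algebra is finite-dimensional. Indeed, averaging the identity $\gamma_1=\sigma(D)\gamma_0\sigma(D)^{-1}$ over the cosphere expresses $\gamma_1$ as a bundle map applied to $\gamma_0$. The equation $D\gamma_0-\gamma_1D=0$ is then a differential equation for $\gamma_0$ with injective symbol $\gamma_0\mapsto\sigma(D)\gamma_0$.

By the Wedderburn–Malcev theorem, $\mathfrak A=\mathfrak S\oplus\mathfrak r$, where $\mathfrak r$ is a nilpotent ideal and $\mathfrak S=\prod_j\operatorname{End}V_j$. The subalgebra $\mathfrak S$ gives the decomposition $D\cong\bigoplus_jD_j\otimes1_{V_j}$.

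**Lemma 6.1.** *For $\mathfrak g\to\mathfrak A$, write $\theta=\theta_{\mathfrak S}+\theta_{\mathfrak r}$. Then $\operatorname{An}(D,\theta)=\operatorname{An}(D,\theta_{\mathfrak S})$.*

*Proof.* Enlarge the smoothing operators to the operators that map some Sobolev space continuously into $C^\infty$. These still form an ideal with a trace, so Lemma 4.3 remains valid.

Filter sections by $\mathscr F_k=\{u:\mathfrak r^ku=0\}$. This finite filtration is preserved by $D$, by $\mathfrak A$ and by multiplication by functions. It is lowered by $\mathfrak r$.

Let $P_0$ be the Green operator of $D$. Each $[P_0,\gamma]$, for $\gamma\in\mathfrak A$, has finite rank. Their common kernel $Y$ is thus closed and of finite codimension, and $P_0(Y\cap\mathscr F_k)\subset\mathscr F_k$. Choose complements of $Y\cap\mathscr F_k$ in $\mathscr F_k$ increasing with $k$. They give a continuous projection $\pi$ onto $Y$ that preserves the filtration.

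Put $P=\sum_jf_jP_0\pi g_j$. Here $f_j$ is a fine partition of unity, and $g_j$ has small support and equals $1$ near $\operatorname{supp}f_j$. Then $P$ is a controlled parametrix, in the enlarged sense, that preserves the filtration. So the contraction (4.1) preserves it too.

Every term of $\operatorname{An}$ containing $\theta_{\mathfrak r}$ is now the trace of a nilpotent operator, and so vanishes. ∎

*Proof of Corollary A.* By Theorem 5.3 and Lemma 6.1, we may assume that $\mathfrak g$ acts through $\mathfrak S$. Apply the Main Theorem to $G=\prod_jU(V_j)$, which acts trivially on $M$. With $\Xi$ the curvature generator of the Weil algebra,
$$\mathcal I_G(D)=\sum_j\operatorname{tr}_{V_j}\!\big(e^{i\Xi/2\pi}\big)\,\mathcal I(D_j).$$
The Chern–Simons formula gives
$$\tau\operatorname{tr}\Xi^{k+1}=(k+1)\int_0^1(t^2-t)^k\,dt\ \operatorname{tr}\theta^{2k+1}=(-1)^k\frac{k!\,(k+1)!}{(2k+1)!}\operatorname{tr}\theta^{2k+1}.$$
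Multiplying by $-2\pi i\,(i/2\pi)^{k+1}/(k+1)!$ yields the stated coefficient. ∎

*Proof of Corollary B.* Apply the same computation to $G=U(N)$. The classes $\operatorname{tr}\theta^{2k+1}$ are nonzero in $H^\bullet(\mathfrak{gl}_N)$ for $k<N$. So the obstruction vanishes exactly when $\mathcal I(D)=0$.

Chern characters of vector bundles span $H^{even}(M)$. By Poincaré duality and the index theorem, $\mathcal I(D)=0$ exactly when all twisted indices vanish. ∎

**Example 6.2.** On a flat four-torus, take the real signature operator twisted by a nontrivial flat real line bundle. Tensor it with $\mathbb R^3$, and let $\mathfrak g=\mathfrak{sl}_3(\mathbb R)$ act on that factor. These data satisfy the hypotheses of [R, Theorem 7.7]. That theorem predicts a zero class, since $\mathfrak g$ acts by traceless matrices.

However, $\mathcal I=4$ for the operator on each of the three summands. So
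$$[\mathfrak{Obstr}]=-\frac1{60\pi^2}\left[\int_M\operatorname{tr}\mathcal A^5\right]\neq0.$$

The operator is invertible. Taking $P=D^{-1}$ in (3.1) gives $\mathfrak{Obstr}=dW$, so the cocycle is exact among all cochains. Thus local cohomology does not inject into the full Chevalley–Eilenberg cohomology, contrary to a step in the proof of [R, Theorem 7.7]. The Main Theorem of [R] is unaffected.

The last result is a form of the familiar conformal anomaly of the free scalar. It shows that compactness is needed in the Main Theorem.

**Proposition 6.3.** *Let $G=PSL_2(\mathbb C)$ act on $D=\partial\bar\partial:\Omega^{0,0}\to\Omega^{1,1}$ over $\mathbb{CP}^1$. The index class of $D$ in Borel $G$-equivariant cohomology is zero, but $[\mathfrak{Obstr}]\neq0$.*

*Proof.* Borel cohomology for $G$ equals that for $SO(3)$. The symbol is $|\xi|^2$ times an $SO(3)$-invariant bundle isomorphism, so the index class vanishes.

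The complexified Lie algebra of $G$ is $\mathfrak s\oplus\bar{\mathfrak s}$, the holomorphic and antiholomorphic vector fields. Invariant invertible differential operators identify $D\oplus1$ with
$$\begin{pmatrix}\bar\partial&-1\\0&\partial\end{pmatrix}:\ \Omega^{0,0}\oplus\Omega^{0,1}\to\Omega^{0,1}\oplus\Omega^{1,1}.$$
Using a triangular parametrix, we obtain
$$\operatorname{An}(D)=\operatorname{An}(\Omega^{0,\bullet},\bar\partial)+\operatorname{An}(\Omega^{\bullet,1},\partial).$$

On the first complex, Cartan's formula extends the action to the dgla $\mathfrak s\oplus\operatorname{Cone}(\bar{\mathfrak s})$. Definition 4.2 and Lemma 4.3 apply unchanged to this dgla, whose cohomology is that of $\mathfrak s$. So the first summand is pulled back from $\mathfrak s$. Likewise, the second is pulled back from $\bar{\mathfrak s}$, and it restricts to zero on $\mathfrak s$.

The subalgebra $\mathfrak{so}(3)\otimes\mathbb C$ projects isomorphically onto $\mathfrak s$. On it, Theorem 5.4 identifies the first summand with $-2\pi i\operatorname{PD}\tau(c_1(T)^2/12)$. The class $c_1(T)^2\in H^4_{SO(3)}(S^2)$ is pulled back from a nonzero class on $BSO(3)$. It therefore transgresses to a nonzero multiple of the Cartan three-cocycle. Hence $\operatorname{An}(D)\ne0$, and Theorem 5.3 completes the proof. ∎

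## Appendix A. Comparison with Heat-Kernel BV Quantization

Suppose, as in [C, R], that $H=[Q,Q^{GF}]$ is a generalized Laplacian, and put
$$P(\epsilon,t)=\int_\epsilon^tQ^{GF}e^{-sH}\,ds.$$
Then $P=P(0,t)$ is a parametrix with $K=e^{-tH}$. The interaction is bilinear in a field and its dual, so the connected Feynman graphs are chains and wheels.

The chains sum to $B(1+PB)^{-1}$. The BV Laplacian closes a chain with $K$, giving the second term of (3.1).

The cut-off wheels sum to $\operatorname{Str}\log(1+P(\epsilon,t)B)$. As $\epsilon\to0$, the operator $P(\epsilon,t)$ converges to $P$ in $\Psi^0_{1,0}$. On inputs with no common point of support, the wheels therefore converge to $\operatorname{Str}\log(1+PB)$, and local counterterms vanish. So the one-loop interaction $I_{wh}[t]$ is a renormalized wheel in the sense of Definition 3.3.

It follows that the obstruction $\Delta_tI_{tr}[t]+dI_{wh}[t]$ of [R, Appendix A] is (3.1), up to a nonzero constant fixed by the conventions for statistics and contractions. Evaluating on the identity symmetry and comparing with [R, Lemma 6.5] shows that the constant there is $-2$.
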